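\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption $\mathcal{A}$}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathbf{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title{A short convergence proof for hyperbolic approximations\\ of dispersive and diffusive-dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barthwal, Dhaouadi and Rohde approximate the equation $u_t+f(u)_x=\eps u_{xx}+\gamma u_{xxx}$ by a $(4\times4)$-system with a relaxation parameter $\alpha$. The system is hyperbolic for $\eps=0$ and hyperbolic-parabolic for $\eps>0$. They show that its solutions converge with rate $\alpha^{-1/2}$ as long as the limit equation has a smooth solution. We give a short proof of this result in both cases.

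Two linear eliminations reduce the system to a single scalar equation, which we test with one function, $f(u)-\gamma u_{xx}$. Of the entropy condition we use only that the total entropy never exceeds its initial value. Two of the four initial data need no preparation. In the dispersive case, a few more lines remove the monotonicity assumption on the flux for large $\alpha$.
\end{abstract}

\noindent\textbf{Mathematics subject classification.} 35A35, 35B25, 35L65, 35Q53.

\section{Introduction}
Let $I$ be a bounded interval and $T>0$. This note concerns the periodic initial value problem
\begin{equation}\label{main}
u_t+f(u)_x=\eps u_{xx}+\gamma u_{xxx}\quad\text{in }I_T:=I\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
with a smooth flux $f$ and constants $\eps\ge0$, $\gamma\ne0$. Equations of Korteweg--de Vries (KdV) type correspond to $\eps=0$, and those of KdV--Burgers type to $\eps>0$; see \cite{EHS} for a survey. The associated energy density is
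\[
E[u]=\sgn(\gamma)F(u)+\frac{|\gamma|}{2}u_x^2,\qquad F'=f.
\]

Lower-order approximations of \eqref{main} replace the third derivative by a coupling to an auxiliary unknown. This unknown solves an elliptic equation in the work of Corli \& Rohde \cite{CR} and a parabolic equation in that of Corli et al.\ \cite{CRS}. Barthwal, Dhaouadi \& Rohde \cite{BDR} let it solve a wave equation and arrive at the system \eqref{system} below. Their Main results I and II give the convergence rate $\alpha^{-1/2}$, for weak entropy solutions if $\eps=0$ and for smooth solutions if $\eps>0$.

The proof in \cite{BDR} lifts $u$ to a solution of the $(4\times4)$-system with residuals. For $\eps=0$ it then derives an entropy identity for the lift, and combines it with the entropy inequality and the weak forms of both systems into a local relative entropy inequality. The resulting flux and source terms are rearranged by means of the flux Jacobian and the Hessian of the entropy.

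We go in the opposite direction and reduce the system to a scalar perturbation of \eqref{main}. The argument then has three steps. Convexity bounds the squared error by the difference of the total energies and one linear functional of the error, up to $O(\alpha^{-1})$. The scalar equation shows that the time derivative of this functional is quadratic in the error, again up to $O(\alpha^{-1})$. The energy balance and Gronwall's lemma finish the proof. The lifted system, its entropy identity, the relative entropy flux and all matrix computations are no longer needed.

Section~\ref{sec:model} recalls the approximate system and carries out the reduction. Section~\ref{sec:conv} proves the two main results of \cite{BDR} as Theorems~\ref{thm1} and~\ref{thm2}, and adds an extension to non-monotone fluxes. Section~\ref{sec:concl} contains the conclusions.

\medskip
Some comments on related work are in order. Our estimate belongs to the relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP}, in the variant known as the modulated energy method \cite{Bre}. Brenier, Natalini \& Puel \cite{BNP} eliminate a relaxation variable and then modulate the energy for an approximation of the Navier--Stokes equations; we follow this pattern. Relative energies built from variational derivatives are treated systematically by Giesselmann, Lattanzio \& Tzavaras \cite{GLT}. For hyperbolic approximations of higher-order equations, the lifting argument was developed by Giesselmann \& Ranocha \cite{GR}. It underlies \cite{BDR} as well as the later results \cite{BDR2,GLRS,MBKR} for other systems. Our contribution is the scalar route for the system of \cite{BDR}. No result from these papers is used in the proofs.

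\subsection*{Notations}
All functions, including test functions, are periodic in $x$. We write $\ip{\cdot}{\cdot}$ and $\nrm{\cdot}$ for the scalar product and norm of $L^2(I)$, and $H^k$ for the periodic Sobolev spaces on $I$. Relations between functions of time are understood for almost every $t\in(0,T)$.

\section{The approximate system and its scalar form}\label{sec:model}

\subsection{The hyperbolic and hyperbolic-parabolic systems and their entropy}
Let $\alpha>0$ and put $\beta=\alpha^{-1}$ throughout. The system of \cite{BDR} for $\U^\alpha=(u^\alpha,\psi^\alpha,w^\alpha,p^\alpha)$, whose components we abbreviate as $(v,\psi,w,p)$, is
\begin{equation}\label{system}
\begin{aligned}
v_t+\big(f(v)+\sgn(\gamma)\psi\big)_x&=\eps v_{xx},\\
\beta\psi_t+\big(f(v)+\sgn(\gamma)\psi\big)_x&=-w+\eps\beta\psi_{xx},\\
\beta w_t-|\gamma|p_x&=\psi,\\
p_t-w_x&=\eps p_{xx}
\end{aligned}
\qquad\text{in }I_T.
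\end{equation}
We prescribe
\begin{equation}\label{data}
\U^\alpha(\cdot,0)=\U_0=(u_0,\psi_0,w_0,u_{0,x})
\end{equation}
with arbitrary $\psi_0,w_0\in L^2(I)$ independent of $\alpha$. The choice made in \cite{BDR} is
\begin{equation}\label{prepared}
\psi_0=-|\gamma|u_{0,xx},\qquad w_0=-f(u_0)_x-|\gamma|u_{0,xxx}.
\end{equation}
The hypothesis on the flux is also taken from \cite{BDR}.

\begin{assumption}
There are $L,\delta>0$ such that $|f'|\le L$, $|f''|\le L$ and $\sgn(\gamma)f'\ge\delta$ on $\mathbb R$.
\end{assumption}

The entropy and the entropy flux of \eqref{system} are\footnote{We correct two misprints in the formulas displayed in \cite{BDR}: $f$ stands for $F$ in $E^\alpha$, and a factor $\sgn(\gamma)$ is missing from the term $f^2/2$ in $Q^\alpha$. The form of $Q^\alpha$ plays no role below.}
\[
E^\alpha=\sgn(\gamma)F(v)+\frac{|\gamma|}{2}p^2+\frac\beta2(\psi^2+w^2),\qquad
Q^\alpha=\frac{\sgn(\gamma)}{2}\big(f(v)+\sgn(\gamma)\psi\big)^2-|\gamma|pw.
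\]

\begin{definition}\label{def}
Let $\eps=0$. A function $\U^\alpha$, square integrable on $I\times(0,T')$ for each $T'<T$, is a weak entropy solution if it satisfies \eqref{system}, \eqref{data} weakly against all Lipschitz test functions $\varphi$ that vanish near $t=T$, and if, for all such $\varphi\ge0$,
\[
\int_0^T\!\!\int_I\big(E^\alpha(\U^\alpha)\varphi_t+Q^\alpha(\U^\alpha)\varphi_x\big)\,dx\,dt+\int_IE^\alpha(\U_0)\varphi(\cdot,0)\,dx\ge0.
\]
\end{definition}

The substitution $(x,p,f,\gamma)\mapsto(-x,-p,-f,-\gamma)$ preserves \eqref{main}, \eqref{system}, \eqref{data}, Assumption~$\mathcal A$ and Definition~\ref{def}. \emph{In all computations from here on, including the two lemmas, we therefore take $\gamma>0$.}

In Definition~\ref{def}, let $\varphi$ depend on time only and approximate the indicator function of $[0,t]$. At every Lebesgue point $t$ of the total entropy we get
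\begin{equation}\label{entropy0}
\int_IE^\alpha(\U^\alpha(x,t))\,dx\le\int_IE^\alpha(\U_0)\,dx.
\end{equation}
For smooth solutions with $\eps>0$, we multiply the four equations by $f(v)$, $\psi$, $w$ and $\gamma p$, add and integrate. This gives
\begin{equation}\label{entropy1}
\frac{d}{dt}\int_IE^\alpha(\U^\alpha)\,dx=-\eps\big(\ip{f(v)_x}{v_x}+\gamma\nrm{p_x}^2+\beta\nrm{\psi_x}^2\big).
\end{equation}

\subsection{Reduction to a scalar equation}
Let $\zeta$ solve $\zeta_t=\eps\zeta_{xx}$ with $\zeta(\cdot,0)=\psi_0$. Then $\nrm{\zeta}\le\nrm{\psi_0}$, and $\zeta=\psi_0$ if $\eps=0$.

\begin{lemma}[Scalar form of \eqref{system}]\label{lem:scalar}
Put $d=\beta(\psi-\zeta)$. Every weak solution of \eqref{system}, \eqref{data} satisfies
\begin{equation}\label{scalar}
p=(v-d)_x,\qquad (v+\beta w_x)_t+f(v)_x=\eps v_{xx}+\gamma p_{xx}
\end{equation}
in the weak sense, where $v+\beta w_x$ has the initial value $u_0+\beta w_{0,x}$.
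\end{lemma}

\begin{proof}
The difference of the first two equations in \eqref{system} gives $(\partial_t-\eps\partial_x^2)(v-d)=w$, with initial value $u_0$. So $(v-d)_x$ and $p$ both solve $z_t-\eps z_{xx}=w_x$ with initial value $u_{0,x}$. They coincide, since their Fourier coefficients solve the same linear ordinary differential equations with the same data. For the second identity, insert $\psi=\beta w_t-\gamma p_x$ into the first equation.
\end{proof}

The first identity reflects the derivation of \eqref{system} in \cite{BDR}, where $p$ is introduced as a gradient. A constraint of the same kind is used in \cite{GLRS}.

\subsection{The test function}
As in \cite{BDR}, we consider a classical solution $u$ of \eqref{main} with
\begin{equation}\label{reg}
u\in L^\infty(0,T;H^4),\qquad u_{tt}\in L^2(I_T).
\end{equation}
Our test function is the variational derivative of its energy,
\[
\mu=f(u)-\gamma u_{xx}.
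\]

\begin{lemma}[Properties of $\mu$]\label{lem:mu}
We have $u_t\in L^\infty(I_T)$, $u_{txx}\in L^2(I_T)$ and $\mu,\mu_x\in H^1(I_T)$. Moreover,
\begin{gather}
\mu_x=\eps u_{xx}-u_t,\qquad \mu_t=f'(u)u_t-\gamma u_{txx},\label{mu}\\
\frac{d}{dt}\int_IE[u]\,dx=-\eps\big(\ip{f(u)_x}{u_x}+\gamma\nrm{u_{xx}}^2\big).\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
The identities \eqref{mu} are \eqref{main} and the chain rule. By \eqref{main} and \eqref{reg}, $u_t\in L^\infty(0,T;H^1)\subset L^\infty(I_T)$. Differentiating \eqref{main} in time gives
\[
\gamma u_{txxx}=u_{tt}+\big(f'(u)u_t-\eps u_{tx}\big)_x\in L^2(0,T;H^{-1}),
\]
so $u_{txx}\in L^2(I_T)$. Now \eqref{mu} shows that $\mu_t,\mu_x,\mu_{xt},\mu_{xx}\in L^2(I_T)$. Finally, the left side of \eqref{energy} equals $\ip{\mu}{u_t}=\ip{\mu}{\eps u_{xx}-\mu_x}=\eps\ip{\mu}{u_{xx}}$, which is the right side.
\end{proof}

\section{Asymptotics of the approximations}\label{sec:conv}
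In this section $C$ denotes constants that depend only on $L$, $\delta$, $\gamma$, $\eps$, $I$, $T$, the two norms of $u$ in \eqref{reg}, $\nrm{\psi_0}$ and $\nrm{w_0}$. In particular, they do not depend on $\alpha$.

\subsection{The dispersive limit of the hyperbolic system}

\begin{theorem}[Main result I of \cite{BDR}]\label{thm1}
Let $\eps=0$ and let Assumption~$\mathcal A$ hold. Let $u$ be a classical solution of \eqref{main} satisfying \eqref{reg}. Then, for every $\alpha>0$, every weak entropy solution of \eqref{system}, \eqref{data} satisfies
\begin{equation}\label{rate}
\nrm{u^\alpha-u}_{L^\infty(0,T;L^2(I))}+\nrm{p^\alpha-u_x}_{L^\infty(0,T;L^2(I))}\le C\alpha^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Put $e=v-u$, $q=p-u_x$ and $m=f(v)-f(u)$. We subtract \eqref{main} from \eqref{scalar}, keeping $\eps$ for later use, and obtain
\begin{equation}\label{error}
q=(e-d)_x,\qquad (e+\beta w_x)_t+m_x=\eps e_{xx}+\gamma q_{xx}.
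\end{equation}
It suffices to prove $N\le C\beta$ for
\[
N=\beta+\nrm e^2+\nrm q^2+\beta\nrm\psi^2+\beta\nrm w^2\in L^1_{\rm loc}([0,T)).
\]
The definitions of $d$ and $N$ give
\begin{equation}\label{small}
\nrm d+\beta\nrm w\le C\sqrt{\beta N}.
\end{equation}
We compare $N$ with the energy gap and with the pairing of $\mu$ and $e+\beta w_x$, that is, with
\[
G=\int_I\big(E^\alpha(\U^\alpha)-E[u]\big)\,dx,\qquad \Lambda=\ip\mu e-\beta\ip{\mu_x}w.
\]
Their initial values $G_0=\frac\beta2(\nrm{\psi_0}^2+\nrm{w_0}^2)$ and $\Lambda_0=-\beta\ip{\mu_x(\cdot,0)}{w_0}$ are at most $C\beta$ in modulus.

\medskip\noindent\emph{Step 1: Convexity.}
Let $c=\frac14\min\{1,\delta,\gamma\}$. Since $F(v)-F(u)\ge f(u)e+\frac\delta2e^2$ and $p^2-u_x^2=2u_xq+q^2$, we have
\begin{align*}
G&\ge2c(N-\beta)+\ip{f(u)}e+\gamma\ip{u_x}q\\
&=2c(N-\beta)+\Lambda+\beta\ip{\mu_x}w+\gamma\ip{u_{xx}}d.
\end{align*}
The equality uses $q=(e-d)_x$. By \eqref{small} and Young's inequality, the last two terms together are at most $cN+C\beta$ in modulus. Hence
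\begin{equation}\label{coercive}
cN\le G-\Lambda+C\beta.
\end{equation}

\medskip\noindent\emph{Step 2: Testing with $\mu$.}
We test the second equation in \eqref{error} with $\vartheta(t)\mu$, where $\vartheta\in C_c^\infty([0,T))$. This is allowed by density, because $\mu,\mu_x\in H^1(I_T)$ and $e,w,m,q$ are square integrable on the support of $\vartheta$. It follows that $\Lambda$ agrees almost everywhere with a locally absolutely continuous function on $[0,T)$ that has initial value $\Lambda_0$ and derivative
\begin{equation}\label{tested}
\Lambda'=\ip{\mu_t}e+\ip{\mu_x}m+\gamma\ip{\mu_{xx}}q-\beta\ip{\mu_{xt}}w+\eps\ip{\mu_{xx}}e.
\end{equation}
For $\eps=0$, the identities \eqref{mu} and $q=(e-d)_x$ turn the first three terms into
\[
\ip{f'(u)u_t-\gamma u_{txx}}e-\ip{u_t}m+\gamma\ip{u_{txx}}{e-d}.
\]
The contributions that are linear in $e$ cancel, and we are left with $\Lambda'=-R$, where
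\begin{equation}\label{R}
R=\ip{u_t}{m-f'(u)e}+\gamma\ip{u_{txx}}d+\beta\ip{\mu_{xt}}w.
\end{equation}
Taylor's formula gives $|m-f'(u)e|\le\frac L2e^2$. As $u_t$ is bounded, \eqref{small} and Young's inequality yield $|R|\le CN+\beta(\nrm{u_{txx}}^2+\nrm{\mu_{xt}}^2)$. Thus, by Lemma~\ref{lem:mu},
\begin{equation}\label{Rbound}
\int_0^t|R|\,ds\le C\beta+C\int_0^tN\,ds.
\end{equation}

\medskip\noindent\emph{Step 3: Energy balance.}
By \eqref{entropy0} and \eqref{energy} with $\eps=0$, we have $G\le G_0$. So \eqref{coercive} and \eqref{Rbound} give
\[
cN(t)\le G_0-\Lambda_0+\int_0^tR\,ds+C\beta\le C\beta+C\int_0^tN\,ds.
\]
Gronwall's lemma yields $N\le C\beta$.
\end{proof}

\subsection{The diffusive-dispersive limit of the hyperbolic-parabolic system}

\begin{theorem}[Main result II of \cite{BDR}]\label{thm2}
Let $\eps>0$ and let Assumption~$\mathcal A$ hold. Let $u$ be a classical solution of \eqref{main} satisfying \eqref{reg}. Then, for every $\alpha>0$, every smooth solution of \eqref{system}, \eqref{data} satisfies \eqref{rate}.
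\end{theorem}

\begin{proof}
We keep the notation of the previous proof. The relations \eqref{error}--\eqref{tested} and the bound \eqref{Rbound} for the expression \eqref{R} did not use $\eps=0$. Inserting \eqref{mu} into \eqref{tested} now gives
\begin{align*}
\Lambda'&=-R+\eps\big(\ip{u_{xx}}m+\gamma\ip{u_{xxx}}q+\ip{f(u)_{xx}-\gamma u_{xxxx}}e\big)\\
&=-R-\eps\big(\ip{m_x}{u_x}+\ip{f(u)_x}{e_x}+2\gamma\ip{u_{xx}}{q_x}\big)-\eps\gamma\ip{u_{xxxx}}d,
\end{align*}
where we integrated by parts and used $\ip{u_{xxxx}}{e-d}=\ip{u_{xx}}{q_x}$. On the other hand, \eqref{entropy1} and \eqref{energy} give
\[
G'\le-\eps\big(\ip{f(u)_x+m_x}{u_x+e_x}-\ip{f(u)_x}{u_x}+\gamma\nrm{u_{xx}+q_x}^2-\gamma\nrm{u_{xx}}^2\big).
\]
The mixed terms here are exactly those in $\Lambda'$. We subtract and drop $-\eps\gamma\nrm{q_x}^2$ to get
\[
(G-\Lambda)'\le R-\eps\ip{m_x}{e_x}+\eps\gamma\ip{u_{xxxx}}d.
\]
The last term is at most $CN$, by \eqref{small} and $\beta\le N$. So is the middle one, because $u_x$ is bounded and
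\[
m_xe_x=f'(v)e_x^2+\big(f'(v)-f'(u)\big)u_xe_x\ge\delta e_x^2-L|u_x||e||e_x|\ge-\frac{L^2}{4\delta}u_x^2e^2.
\]
We integrate in time and use \eqref{coercive} and \eqref{Rbound}. This gives $N(t)\le C\beta+C\int_0^tN\,ds$ once more, and hence $N\le C\beta$.
\end{proof}

\begin{remark}
For the data \eqref{prepared}, the norms $\nrm{\psi_0}$ and $\nrm{w_0}$ are controlled by $L$, $\gamma$ and the norms in \eqref{reg}. For fixed $\gamma,\eps,I,T$ we thus obtain $C=C(L,\delta,u)$, as stated in \cite{BDR}. The further hypothesis $u_0\in H^6$ made there is not needed.
\end{remark}

\subsection{Non-monotone fluxes in the dispersive case}
The two main results are now proved, and we add a by-product of the scalar form. A way to weaken the sign condition on $f'$ is sketched in \cite{BDR}, but it requires $\eps>0$. For $\eps=0$ we let the gradient energy compensate for the lack of convexity, an idea used for capillarity models by Giesselmann \cite{Gie} and by Giesselmann \& Tzavaras \cite{GT}. Definition~\ref{def} is kept unchanged, although $E^\alpha$ need no longer be convex.

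\begin{proposition}\label{prop}
In Theorem~\ref{thm1}, replace Assumption~$\mathcal A$ by $|f'|,|f''|\le L$. Then there is $\alpha_0$, depending on the same quantities as $C$, such that \eqref{rate} holds for all $\alpha\ge\alpha_0$.
\end{proposition}

\begin{proof}
The sign of $f'$ entered only in Step~1. There we now use $F(v)-F(u)\ge f(u)e+\frac12e^2-\frac{L+1}2e^2$, and the three steps give, with a constant $C_0$,
\begin{equation}\label{garding}
N(t)\le C_0\Big(\beta+\nrm{e(t)}^2+\int_0^tN\,ds\Big).
\end{equation}
Let $z=e-d$, so that $z_x=q$. Integration of \eqref{error} in time gives
\[
z=-d-\beta(w-w_0)_x+\int_0^t(\gamma q_{xx}-m_x)\,ds.
\]
By \eqref{small} and $|m|\le L|e|$, this implies $\nrm z_{H^{-2}}^2\le C\beta N+C\int_0^tN\,ds$. For every $\theta>0$, Parseval's identity gives $\nrm z^2\le\theta\nrm{z_x}^2+C_\theta\nrm z_{H^{-2}}^2$. Hence, with a larger $C_\theta$,
\[
\nrm e^2\le2\nrm z^2+2\nrm d^2\le(2\theta+C_\theta\beta)N+C_\theta\int_0^tN\,ds.
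\]
Choose first $\theta$ and then $\beta$ so small that $C_0(2\theta+C_\theta\beta)\le\frac12$. Inserting the last estimate into \eqref{garding} and applying Gronwall's lemma, we obtain $N\le C\beta$.
\end{proof}

\section{Conclusions and outlook}\label{sec:concl}
Both convergence theorems of \cite{BDR} follow from the scalar form \eqref{scalar}, the test function $f(u)-\gamma u_{xx}$ and the balance of total energy. For $\eps=0$ the proof applies to every weak solution that satisfies \eqref{entropy0}, whether or not it obeys a local entropy inequality.

After a cut-off of $f$, Proposition~\ref{prop} covers every smooth flux, including that of the KdV equation, provided the functions $u^\alpha$ are bounded uniformly in $\alpha$. We have not proved such a bound. Nor do we address the existence of weak entropy solutions, which is a hypothesis here as in \cite{BDR}, or the first-order rate observed numerically there.

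\end{document}
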